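\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\Lop}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A.\arabic{alemma}}

\title{Regular $1$-harmonic flow in semiconvex domains\\ and global existence for data of small range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study spatially Lipschitz solutions to the Neumann problem for the $1$-harmonic flow, which Giacomelli, {\L}asica and Moll constructed in convex domains. We prove local existence for every complete target in every semiconvex domain. This class contains all $C^{1,1}$ domains, and we show that $C^{1,\alpha}$ is not enough. If the range of the datum lies in a geodesic ball of an explicit radius, independent of the gradient of the datum, then the solution is global and becomes constant in finite time. In planar domains this covers all Lipschitz data with values in the closed octant of $\mathbb S^2$. In general the gradient can blow up, but only if the solution loses continuity.
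\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $(\N,g)$ is a smooth, complete, connected Riemannian manifold of dimension $n$, isometrically embedded in some $\R^N$. We write $\pi_q$ for the orthogonal projection onto $T_q\N$ and $K_\N$ for the supremum of the sectional curvature. Let $\Omega\subset\R^m$, $m\ge2$, be a bounded Lipschitz domain with outer normal $\nu$. The $1$-harmonic flow is the $L^2$ gradient flow of $\int_\Omega|\nabla u|$ among maps into $\N$:
\begin{equation}\label{flow}
u_t=\pi_u\Big(\div\tfrac{\nabla u}{|\nabla u|}\Big)\ \text{ in }\Omega,\qquad
\nu\cdot\tfrac{\nabla u}{|\nabla u|}=0\ \text{ on }\partial\Omega,\qquad u(0,\cdot)=u_0 .
\end{equation}
It is used to denoise manifold-valued images. The basic example is the chromaticity of a color image, a map from a planar domain into the closed positive octant of $\mathbb S^2$. We adopt the notion of solution of Giacomelli, {\L}asica and Moll \cite{GLM}.

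\begin{defn}
A map $u\in W^{1,2}_{loc}([0,T[\times\overline\Omega,\N)$ with $\nabla u\in L^\infty_{loc}([0,T[\times\overline\Omega)$ and $u(0,\cdot)=u_0$ is a \emph{regular solution} to \eqref{flow} if there is $Z=(Z_1,\dots,Z_m)$, with $\div Z\in L^2_{loc}([0,T[\times\overline\Omega)$ and zero normal trace on $\partial\Omega$, such that almost everywhere
\[
Z_j\in T_u\N,\qquad |Z|\le1,\qquad Z:\nabla u=|\nabla u|,\qquad u_t=\pi_u\div Z .
\]
\end{defn}

Regular solutions are continuous, and in any bounded Lipschitz domain they are determined by $u_0$ \cite[Theorem 1]{GLM}. Local existence was proved in \cite{GKY} for small data on a flat torus, and in \cite[Theorem 2]{GLM} for convex $\Omega$ and closedly embedded $\N$ with $K_\N<\infty$. For the stationary denoising problem, Lipschitz bounds without convexity of the domain are due to Porretta \cite{Po} in the scalar case; see also \cite{CMP} for the manifold-valued problem on surfaces.

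We call $\Omega$ \emph{semiconvex} if near each boundary point, in suitable orthonormal coordinates, it has the form $\{x^m>f(x')\}$ with $f+C|x'|^2$ convex for some $C$. Convex domains and $C^{1,1}$ domains are semiconvex.

\begin{thm}\label{local}
Let $\Omega$ be semiconvex and $u_0\in W^{1,\infty}(\Omega,\N)$. Then \eqref{flow} has a unique regular solution on a maximal interval $[0,T_*[$, $T_*>0$. If $K_\N\le K$ with $0<K<\infty$, then
\[
T_*\ge c(\Omega)\big(K\|\nabla u_0\|_{L^\infty}+\sqrt K\big)^{-1}.
\]
\end{thm}

Our main concern is global existence when $\N$ has some positive curvature. If the domain is an interval, all regular solutions are global \cite{GLM2}. For $m\ge2$, Theorems 2 and 3 of \cite{GLM} give a global solution when the range of $u_0$ is so small that extinction happens before the time $(K_\N\|\nabla u_0\|_{L^\infty})^{-1}$. The admissible radius therefore tends to zero as the Lipschitz constant grows. For data in a hyperoctant of a sphere, global solutions of class $BV$ were constructed in \cite{GMM}. We show that no restriction on the gradient is needed.

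\begin{defn}\label{small}
A closed geodesic ball $B=\overline{B_g(o,R)}\subset\N$ is \emph{small} if $R$ is less than the injectivity radius at $o$ and, for some upper bound $K>0$ of the sectional curvature on $B$, one of the following holds:
\begin{itemize}
\item[(a)] $m\ge3$ and $\sqrt K R<\arctan\frac1{\sqrt{m+2}}$;
\item[(b)] $m=2$ and $\sqrt KR<\frac\pi4$;
\item[(c)] $m=n=2$ and $\sqrt KR\le\arctan\sqrt2$.
\end{itemize}
\end{defn}

\begin{thm}\label{global}
Let $\Omega$ be semiconvex and let $u_0\in W^{1,\infty}(\Omega,\N)$ take values in a small ball $B$. Then $T_*=\infty$, the solution takes values in $B$, and it is constant after a finite time.
\end{thm}

The closed octant of $\mathbb S^2$ lies in the ball of radius $\arctan\sqrt2$ about $(1,1,1)/\sqrt3$. Hence the chromaticity flow of every Lipschitz image stays regular for all time. Theorem \ref{global} comes from a local criterion, which says that a singularity requires a definite oscillation at a single point.

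\begin{thm}\label{criterion}
In the setting of Theorem \ref{local}, suppose that $T_*<\infty$. Then there is $x_0\in\overline\Omega$ such that none of the sets
\[
u\big([T_*-r,T_*[\times(\overline\Omega\cap B(x_0,r))\big),\qquad 0<r<T_*,
\]
is contained in a small ball. In particular, $u$ has no continuous $\N$-valued extension to $(T_*,x_0)$.
\end{thm}

For non-positively curved targets we obtain an extension of \cite[Theorem 4]{GLM}. Since $\Omega$ need no longer be simply connected, extinction now depends on the homotopy class of the datum.

\begin{thm}\label{npc}
Let $\Omega$ be semiconvex, $K_\N\le0$ and $u_0\in W^{1,\infty}(\Omega,\N)$. Then $T_*=\infty$ and
$\|\nabla u(t,\cdot)\|_{L^\infty}\le C(\Omega)(\|\nabla u_0\|_{L^\infty}+t)$.
The solution becomes constant in finite time if and only if $u_0$ is null-homotopic.
\end{thm}

Neither the assumption on the domain nor the one on the range can be dropped. Blow-up under Dirichlet conditions is known from \cite{DGM,GM}.

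\begin{thm}\label{sharp}
\emph{(i)} There is a bounded planar domain, of class $C^{1,\alpha}$ for all $\alpha<1$, in which \eqref{flow} with $\N=\R$ and $u_0=x^1$ has no regular solution on any time interval.

\emph{(ii)} Let $\Omega$ be the unit ball of $\R^m$ and $\N=\mathbb S^m$. There is a Lipschitz datum, with values in a ball of radius less than $\min\{\pi,\frac\pi2+\frac2{m-1}\}$, for which $T_*<\infty$.
\end{thm}

The theory of harmonic maps \cite{HKW,Jo} suggests asking whether Theorem \ref{global} holds whenever $\sqrt KR<\frac\pi2$. By (ii), no larger bound works in all dimensions. We have neither proved nor disproved this statement, and we do not claim that the radii in Definition \ref{small} are optimal.

The proofs start from the regularization and the Bochner identity of \cite{GLM}. The boundary is handled by an exponential weight, as in \cite{Po}. The main difficulty is that the diffusion in the Bochner identity degenerates where $\nabla u$ has rank one. However, the curvature term carries a factor $b$, comparable to $|\nabla u\wedge\nabla u|^2/|\nabla u|^4$, which vanishes there too. We insert $b$ in the classical integration by parts against a convex function on the target, and obtain a Hardy-type inequality that bounds $\nabla u$ in $L^p$ for one $p>m$. The same factor allows us to use the Sobolev inequality despite the degeneracy, and so to reach $p=\infty$.

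The paper is organized as follows. Section \ref{sec-app} deals with the regularized problem, and Section \ref{sec-local} with Theorem \ref{local}. Theorems \ref{criterion} and \ref{global} are proved in Sections \ref{sec-crit} and \ref{sec-global}, and Theorems \ref{npc} and \ref{sharp} in Sections \ref{sec-npc} and \ref{sec-sharp}. The appendix contains two elementary constructions.

\section{The approximate system}\label{sec-app}
Let $\Omega$ be semiconvex. Lemma \ref{domains} provides smooth open sets $\Omega_l\Subset\Omega$ exhausting $\Omega$, a constant $M\ge0$ and a function $\psi\in C^2_c(\R^m)$, the last two independent of $l$, such that on $\partial\Omega_l$
\begin{equation}\label{bdry}
\tau\cdot\partial_\tau\nu\ge-M|\tau|^2\ \text{ for tangent }\tau,\qquad \partial_\nu\psi<-M .
\end{equation}
Moreover, $\Omega_l$ is the union of a fixed number of sets, each star-shaped with respect to a fixed ball. Thus the Sobolev inequalities hold in $\Omega_l$ with uniform constants.

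Let $\Pi$ be the smooth projection of a tubular neighborhood onto $\N$. We choose $u_0^l\in C^\infty(\overline\Omega_l,\N)$ with
\[
\partial_\nu u_0^l=0,\qquad \sup_{\Omega_l}\dist_g(u^l_0,u_0)\le\tfrac1l,\qquad \|\nabla u_0^l\|_{L^\infty}\le\|\nabla u_0\|_{L^\infty}+\tfrac1l .
\]
To do so, mollify $u_0$ and apply $\Pi$. Then, as in \cite[Lemma A.2]{GLM}, replace the distance $d$ to $\partial\Omega_l$ by $\chi(d)$ in normal coordinates, where $0\le\chi'\le1$, $\chi$ is constant near $0$, and $\chi(d)=d$ outside a thin collar. With $\eps=1/l$, we look for $u=u^l$ with datum $u_0^l$ such that
\begin{equation}\label{approx}
u_t=\pi_u\div Z\ \text{ in }\Omega_l,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega_l,\qquad
Z=\frac{\nabla u}v,\quad v=\sqrt{\eps^2+|\nabla u|^2}.
\end{equation}
Unless stated otherwise, constants $c,C>0$ do not depend on $l$.

\subsection{Uniform bounds}
Here $u$ is a classical solution to \eqref{approx}, smooth up to the boundary for $t>0$.

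\begin{lemma}\label{energy}
We have $\int_0^t\int_{\Omega_l}|u_t|^2\le C$. If $|\nabla u|\le L$ up to time $t$, then
\[
\dist_g(u(t,x),u(s,x))\le CLr+Cr^{-m/2}(t-s)^{1/2}\qquad\text{for } 0\le s\le t,\ 0<r\le1 .
\]
In particular, up to time $t$ the range of $u$ lies in a compact subset of $\N$ independent of $l$.
\end{lemma}
\begin{proof}
The first claim follows from $\frac d{dt}\int v=-\int|u_t|^2$. By star-shapedness, $x$ is joined to all points of some ball of radius $cr$ by segments in $\overline\Omega_l$ of length at most $Cr$. Averaging $\int_s^t|u_t|$ over this ball gives the second claim. The third follows from completeness of $\N$.
\end{proof}

Let $\nabla_j=\pi_u\partial_j$ denote the covariant derivative of tangent fields along $u$, and put
\begin{gather*}
w=\log v,\qquad w_j=\partial_jw,\qquad H_{ij}=v^{-1}\nabla_j\partial_iu,\qquad Q=|H|^2-|\nabla w|^2,\\
a_{ij}=\delta_{ij}-Z_i\cdot Z_j,\qquad b=\sum_{i,j}|Z_i\wedge Z_j|^2=|Z|^4-\sum_{i,j}(Z_i\cdot Z_j)^2 .
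\end{gather*}
Then $0\le a\le I$, $w_j=\sum_iZ_i\cdot H_{ij}$ and $\nabla_jZ_i=H_{ij}-w_jZ_i$. Consequently,
\begin{equation}\label{Q}
\sum_{i,j}|\nabla_jZ_i|^2=Q-(1-|Z|^2)|\nabla w|^2\le Q,\qquad |u_t|^2=\Big|\sum_j\nabla_jZ_j\Big|^2\le mQ .
\end{equation}
Since $\sum_i\partial_i(va_{ij})=\partial_jv-\sum_i\partial_i(Z_i\cdot\partial_ju)=-u_t\cdot\partial_ju$, we have
\begin{equation}\label{L}
\Lop f:=v^{-1}\div(va\nabla f)=a:\nabla^2f-\sum_j(u_t\cdot Z_j)\,\partial_jf .
\end{equation}
The Bochner identity \cite[Lemma 2]{GLM}, with $R^\N$ the curvature tensor, reads
\[
vv_t=\sum_{i,j}\Big[\partial_i(\partial_ju\cdot\nabla_jZ_i)-vH_{ij}\cdot\nabla_jZ_i+v^3Z_i\cdot R^\N(Z_i,Z_j)Z_j\Big].
\]
As $\sum_j\partial_ju\cdot\nabla_jZ_i=v(a\nabla w)_i$, it implies
\begin{equation}\label{bochner}
v_t\le\Lop w-Q+k(u)\,v^2b ,
\end{equation}
where $k(q)$ is the least non-negative upper bound for the sectional curvatures at $q$.

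\begin{lemma}\label{weighted}
Let $V=e^\psi v$ and $\omega=\log V$. Then $\partial_\nu\omega<0$ on $\partial\Omega_l$, and for each $\theta\in\,]0,1[$
\begin{equation}\label{wb}
v_t\le\Lop\omega-\theta Q+k(u)\,v^2b+C(\Omega,\theta).
\end{equation}
As long as $k(u)\le K$, the function $S(t)=\max V(t,\cdot)$ satisfies
\begin{equation}\label{ode}
S'\le C(\Omega)(1+KS^2)\quad\text{for a.e. } t.
\end{equation}
\end{lemma}
\begin{proof}
On $\partial\Omega_l$ the gradients of the components of $u$ are tangent. Differentiating $\partial_\nu u=0$ along them gives $\partial_\nu w=-\sum_{i,j}(Z_i\cdot Z_j)\,\partial_i\nu_j\le M$. Hence $\partial_\nu\omega<0$ by \eqref{bdry}. By \eqref{Q} and \eqref{L},
\[
|\Lop\psi|\le C(1+\sqrt Q)\le(1-\theta)Q+C(\Omega,\theta),
\]
so \eqref{wb} follows from \eqref{bochner}. Finally, the maximum points of $V(t,\cdot)$ are interior, and $\Lop\omega\le0$ at these points.
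\end{proof}

\subsection{Existence for the approximate system}
\begin{prop}\label{exapp}
For each $l$, problem \eqref{approx} has a classical solution on a maximal interval $[0,T_l[$, smooth up to the boundary for $t>0$. If $T_l<\infty$, then $\nabla u$ is unbounded.
\end{prop}
\begin{proof}
In this proof constants may depend on $l$. Consider the Neumann problem for
\[
u_t=\div(\nabla u/v)-v^{-1}\textstyle\sum_jD^2\Pi(u)(\partial_ju,\partial_ju).
\]
Its principal symbol $v^{-1}(|\xi|^2I-Z\xi\otimes Z\xi)$ is symmetric and positive definite. At the boundary $Z\nu=0$, so the symbol has no mixed normal-tangential terms and the Neumann condition is complementing. Fix $\lambda\in\,]0,1[$. As in \cite[Section 3.2]{GLM}, the local existence theorem \cite[Theorem 1.1]{AT} and Schauder theory \cite[Chapter VII]{LSU} give a solution of class $C^{1+\lambda/2,2+\lambda}$, smooth for $t>0$.

For $z=u-\Pi(u)$, the vector $z_t-\div(\nabla z/v)$ lies in the range of $D\Pi(u)$ and so is orthogonal to $z$ (cf.\ \cite{LW}). Hence $\int|z|^2$ does not increase. Thus $z=0$, and $u$ solves \eqref{approx}.

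Suppose that $T_l<\infty$ and $|\nabla u|\le L$. By Lemma \ref{energy}, the range is relatively compact in $\N$. Let $h(t)$ be the parabolic $C^{\lambda/2,\lambda}$ seminorm of $\nabla u$ on $[0,t]\times\overline\Omega_l$. If $h$ is bounded, the Schauder estimates allow us to continue $u$ past $T_l$. Otherwise take $\tau_i\uparrow T_l$ and pairs of points, with times at most $\tau_i$, at which the H\"older quotient is at least $h(\tau_i)/2$. Let $(t_i,x_i)$ be the later point of the pair, and set
\[
r_i=h(\tau_i)^{-1/\lambda},\qquad U_i(s,y)=r_i^{-1}\big(u(t_i+r_i^2s,x_i+r_iy)-u(t_i,x_i)\big),\quad s\le0 .
\]
Then $|\nabla U_i|\le L$, and the seminorm of $\nabla U_i$ is at most $1$. The divergence form of the system bounds $U_i$ locally, and local Schauder estimates then bound it in $C^{1+\lambda/2,2+\lambda}_{loc}$. Therefore the rescaled distance between the two points stays between two positive constants.

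A subsequence thus converges to an ancient solution $U$ of $U_t=\div\big(\nabla U/\sqrt{\eps^2+|\nabla U|^2}\big)$ whose gradient is bounded and not constant. It is defined on $\R^m$, or on a half-space with the Neumann condition, in which case we reflect it evenly. This system has Uhlenbeck structure and is uniformly parabolic for $|\nabla U|\le L$. For such systems one has the interior estimate \cite{BDLS,OSS}
\[
\operatorname*{osc}_{]-r^2,0]\times B(0,r)}\nabla U\le C(r/R)^\gamma,\qquad r\le R/2,
\]
for solutions on $]-R^2,0]\times B(0,R)$, with $C,\gamma>0$ depending only on $\eps,L,m,N$. Letting $R\to\infty$ gives a contradiction.
\end{proof}

\section{Local existence}\label{sec-local}
The passage to the limit follows \cite[Section 4]{GLM}.

\begin{lemma}\label{limit}
Suppose that along a subsequence $T_l>T$ and $|\nabla u^l|\le L$ on $[0,T]\times\Omega_l$. Then \eqref{flow} has a regular solution on $[0,T[$, continuous up to $t=T$, with $|\nabla u|\le L$ and $\div Z\in L^2(]0,T[\times\Omega)$. Along a further subsequence, $\sup_{[0,T]\times\overline\Omega_l}|u^l-u|\to0$.
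\end{lemma}
\begin{proof}
By Lemma \ref{energy}, a subsequence converges locally uniformly in $[0,T]\times\Omega$ to a uniformly continuous map $u$ with relatively compact range in $\N$, $|\nabla u|\le L$ and $u_t\in L^2$. Every point of $\Omega_l$ is joined, by a segment in $\Omega_l$ of length at most $Cr$, to a point at distance at least $cr$ from $\partial\Omega$. This gives the asserted uniform convergence.

Extend $Z^l$ by zero. By the Neumann condition and the equation, $\div Z^l$ is bounded in $L^2(]0,T[\times\R^m)$. A weak-$*$ limit $Z$ therefore has divergence in this space and vanishes outside $\Omega$, so its normal trace is zero. The conditions $|Z|\le1$, $Z_j\in T_u\N$ and $u_t=\pi_u\div Z$ pass to the limit. Finally $Z^l:\nabla u^l\ge|\nabla u^l|-1/l$, so for every test function $\phi\ge0$
\[
\iint\phi|\nabla u|\le\liminf\iint\phi\,Z^l:\nabla u^l=-\lim\iint u^l\cdot\div(\phi Z^l)=\iint\phi\,Z:\nabla u .\qedhere
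\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We have $S(0)\le C(\Omega)(\|\nabla u_0\|_{L^\infty}+2/l)$. While $t\le1$ and $S\le S(0)+1$, the range of $u^l$ stays in a fixed compact set by Lemma \ref{energy}, and $k$ is bounded there. By \eqref{ode} and Proposition \ref{exapp}, this lasts for a time independent of $l$. Lemma \ref{limit} gives a solution, which is unique by \cite[Theorem 1]{GLM}. If $K_\N\le K$, then \eqref{ode} yields $(S+K^{-1/2})'\le CK(S+K^{-1/2})^2$, and the bound on $T_*$ follows in the same way.
\end{proof}

\section{Continuation of solutions}\label{sec-crit}
\subsection{A Hardy-type inequality}
The two lemmata of this subsection concern an arbitrary smooth map $u$ into $\N$ and any $\eps\in\,]0,1]$, with $v,Z,w,H,Q,a,b$ as above. We fix an exponent $p>m$ and a function $\Lambda$ on $[0,1]$:
\begin{equation}\label{Lambda}
\begin{aligned}
p&=m+1,&\Lambda(\xi)&=m+2+(m+16)\xi&&\text{if }m\ge3,\\
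p&=\tfrac52,&\Lambda(\xi)&=\frac{\xi(73\xi^2-99\xi+60)}{3+\xi}&&\text{if }m=2 .
\end{aligned}
\end{equation}
Set
\[
D=Q+(p-2)\,a\nabla w\cdot\nabla w,\qquad E=v^{-p}\sum_j\nabla_j(v^pb\,Z_j).
\]
The quantity $v^{p-1}D$ is the dissipation in the $L^p$ estimate for $v$. We first show that it controls $E$, with a factor $b$ to spare.

At a given point, choose orthonormal bases of $\R^m$ and $T_u\N$ such that $Z_j=\sigma_je_j$ with $\sigma_j\ge0$. If $n<m$, we add $m-n$ auxiliary directions $e_j$ in which all vectors have zero components. If $n>m$, we put $\sigma_j=0$ for $j>m$. Superscripts denote components in the basis $(e_j)$.

\begin{lemma}\label{algebra}
There are $D_j\ge0$ with $\sum_jD_j\le D$ and $(E^j)^2\le b\,\Lambda_jD_j$. Here $\Lambda_j=\Lambda(\sigma_j^2)$, except that $\Lambda_j=1$ if $j>m=2$. Moreover $bI\le2a$.
\end{lemma}
\begin{proof}
Let $\mu_i=|Z|^2-\sigma_i^2$, so that $b=\sum_i\sigma_i^2\mu_i$. Fix $j\le m$ and write, for $i\le m$,
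\[
\xi=\sigma_j^2<1,\qquad h_i=H^i_{ij},\qquad c_i=H^j_{ii},\qquad d_i=h_i-\sigma_iw_j .
\]
Separating the terms of $b$ which contain $\sigma_j$, and using $\mu_j\le1-\xi$, we find
\begin{equation}\label{b}
2\xi\mu_j\le b\le\mu_j(2\xi+\mu_j)\le(1+\xi)\mu_j\le1-\xi^2 .
\end{equation}
In particular $b\le2(1-\sigma_j^2)$, which proves $bI\le2a$.

We have $w_j=\sum_i\sigma_ih_i$. The Cauchy--Schwarz inequality for the positive form $I-\sigma\otimes\sigma$ gives $d_j^2\le(1-\xi)(\sum_ih_i^2-w_j^2)$. Hence
\[
D_j:=\frac{d_j^2}{1-\xi}+\sum_{i\ne j}(h_i^2+c_i^2)+(p-2)(1-\xi)w_j^2
\]
is at most $h_j^2+\sum_{i\ne j}(2h_i^2+c_i^2)-w_j^2+(p-2)(1-\xi)w_j^2$. For $j>m$ let $D_j=\sum_i(H^j_{ii})^2$. Different $j$ involve different entries of $H$, and each $h_i$ with $i\neq j$ occurs twice in $H$. Therefore $\sum_jD_j\le D$.

If $j>m$, then $E^j=b\sum_iH_{ii}^j$ and $(E^j)^2\le mb^2D_j$. This suffices, because $b\le1$, and $b\le\frac12$ when $m=2$. If $j\le m$, then $\partial_jb=4\sum_i\sigma_i\mu_id_i$, and so
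\begin{align}
E^j&=b\Big(d_j+\sum_{i\ne j}c_i\Big)+\sigma_j(\partial_jb+pb\,w_j)\notag\\
&=(b+4\xi\mu_j)d_j+4\sigma_j\sum_{i\ne j}\sigma_i\mu_ih_i+b\sum_{i\ne j}c_i+\sigma_j\big((p-4)b+4\xi\mu_j\big)w_j .\label{E}
\end{align}

\emph{The case $m\ge3$.} By \eqref{b},
\begin{gather*}
(b+4\xi\mu_j)^2\le b\big(b+16\xi(1-\xi)\big),\qquad \sum_{i\ne j}\sigma_i^2\mu_i^2\le b-\xi\mu_j\le\frac b{1+\xi},\\
0\le(p-4)b+4\xi\mu_j\le(p-2)b .
\end{gather*}
Applying the Cauchy--Schwarz inequality to \eqref{E}, we get
\[
(E^j)^2\le bD_j\Big[mb+(m-1)\xi(1+\xi)+16\xi(1-\xi)+\frac{16\xi}{1+\xi}\Big].
\]
The first two terms in the bracket add up to at most $m+(m-1)\xi$, by \eqref{b}. The third is at most $1+8\xi$ and the fourth at most $1+9\xi$. The total is at most $\Lambda(\xi)$.

\emph{The case $m=2$.} By symmetry let $j=1$. Now $b=2\xi\sigma_2^2$, and \eqref{E} gives $(E^1)^2=2\xi bF^2$, where
\[
F=3\sigma_2d_1+2\sigma_1h_2+\sigma_2c_2+\tfrac12\sigma_1\sigma_2w_1 .
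\]
The variables are related by $(1-\xi)w_1-\sigma_1d_1-\sigma_2h_2=0$. We add to $F$ the left-hand side of this relation multiplied by $\tau\sigma_1\sigma_2/(1-\xi)$, with $\tau=(4-3\xi)/(3+\xi)$. With $\gamma=\sigma_2^2/(1-\xi)\in[0,1]$, the Cauchy--Schwarz inequality then gives
\[
F^2\le D_1\Big\{\gamma\big[(3-3\xi-\tau\xi)^2+2\xi(\tau+\tfrac12)^2+1-\xi\big]+\xi(2-\gamma\tau)^2\Big\}.
\]
The expression in braces is convex in $\gamma$. It equals $4\xi$ at $\gamma=0$, while at $\gamma=1$ it equals
\[
9\xi^2-\tfrac{29}2\xi+10-\frac{\xi(4-3\xi)^2}{3+\xi}=\frac{73\xi^2-99\xi+60}{2(3+\xi)} .
\]
The latter value is the larger one, since $65\xi^2-123\xi+60>0$. Thus $2\xi F^2\le\Lambda(\xi)D_1$.
\end{proof}

\begin{lemma}\label{hardy}
Let $B$ be a small ball. There are a larger concentric closed ball $B'$, a smooth tangent field $W$ on $B'$, and constants $\theta\in\,]0,1[$ and $C$ such that every smooth map $u$ into $B'$ satisfies
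\begin{equation}\label{H}
k(u)\,v^{p+1}b\le v^{p-1}(\theta D+C)+\sum_j\partial_j\big(v^pb\;W(u)\cdot Z_j\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta,\alpha,\beta$ be the functions of Lemma \ref{profile}. Increase $K$ and $R$ slightly, so that $k\le K$ on the resulting ball $B'$ and the conclusions of that lemma hold for all values of
\[
s=\tan^2(\sqrt K\rho),\qquad \rho=\dist_g(o,\cdot),
\]
on $B'$. By compactness there is $\theta<1$, independent of $u$, such that $\Lambda_j\le4\theta(\alpha\sigma_j^2+\beta)$ for all $j$. Define
\[
W=f(\rho)\nabla\rho,\qquad f=\frac{\sqrt K\tan(\sqrt K\rho)}{\zeta(s)} .
\]
By the definitions of $\alpha$ and $\beta$,
\[
\sqrt Kf\cot(\sqrt K\rho)=K/\zeta=K+\beta f^2,\qquad f'=K/\zeta+\alpha f^2 .
\]
The Hessian comparison theorem, $\nabla^2\rho\ge\sqrt K\cot(\sqrt K\rho)(g-d\rho^2)$, therefore yields
\[
X\cdot\nabla_XW\ge(K+\beta|W|^2)|X|^2+\alpha(W\cdot X)^2 .
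\]
Since $|Z|^2=1-\eps^2/v^2$, the last term of \eqref{H} is
\[
v^p\,W\cdot E+v^{p+1}b\sum_jZ_j\cdot\nabla_{Z_j}W\ge v^p\,W\cdot E+v^{p+1}b\Big(K+\sum_j(\alpha\sigma_j^2+\beta)(W^j)^2\Big)-Cv^{p-1}.
\]
By Lemma \ref{algebra} and Young's inequality, $v|W^jE^j|\le\theta D_j+v^2b(\alpha\sigma_j^2+\beta)(W^j)^2$. Summing over $j$ proves \eqref{H}.
\end{proof}

\subsection{The gradient bound}
\begin{prop}\label{bound}
Let $(\eta_i)$ be a finite smooth partition of unity on $\overline\Omega$, let $B_i$ be small balls, and let $T<\infty$. There is $L$, independent of $l$, with the following property. If $T'\le\min(T,T_l)$ and
\begin{equation}\label{range}
u^l(t,x)\in B_i'\qquad\text{for all } i,\quad t<T',\quad x\in\overline\Omega_l\cap\supp\eta_i ,
\end{equation}
then $|\nabla u^l|\le L$ on $[0,T'[\times\Omega_l$.
\end{prop}
\begin{proof}
Let $Y_q=1+\int_{\Omega_l} e^{-2\psi}V^q$ for $q\ge p$. Multiply \eqref{wb} by $vV^{q-2}$ and integrate by parts. The boundary term is non-positive, because $a\nu=\nu$ and $\partial_\nu\omega<0$. We obtain
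\begin{equation}\label{Lq}
\frac1qY_q'+\int vV^{q-2}\big(\theta Q+(q-2)\,a\nabla\omega\cdot\nabla\omega\big)\le\int vV^{q-2}\big(k(u)v^2b+C\big).
\end{equation}

\emph{Step 1.} Take $q=p$, and let $\theta$ be the largest of the constants that Lemma \ref{hardy} assigns to the balls $B_i$. As $a\nabla\omega\cdot\nabla\omega\ge\theta\,a\nabla w\cdot\nabla w-C$, we get
\[
\frac1pY_p'\le\int e^{(p-2)\psi}\big(k(u)v^{p+1}b-\theta v^{p-1}D+Cv^{p-1}\big).
\]
Multiply \eqref{H} for $B_i$ by $\eta_ie^{(p-2)\psi}$, integrate by parts and sum over $i$. There is no boundary term, since $Z\nu=0$. The derivatives of the weights contribute at most $C\int v^p$. Hence $Y_p'\le CY_p$, and $\|V\|_{L^p}\le C$ on $[0,T'[$.

\emph{Step 2.} We use the Moser--Alikakos iteration \cite{Al}, with constants independent of $q$. Let $q\ge2p$ and $f=b^{1/2}V^{(q-1)/2}$. Since $b^{1/2}$ is the norm of $(Z_i\wedge Z_j)_{i,j}$, \eqref{Q} gives $|\nabla b^{1/2}|^2\le CQ$. Together with $bI\le2a$, this controls the full gradient of $f$:
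\[
|\nabla f|^2\le CV^{q-1}\big(Q+q^2a\nabla\omega\cdot\nabla\omega\big).
\]
Thus \eqref{Lq} implies
\[
\frac1qY_q'+\frac cq\int|\nabla f|^2\le C\int V^2f^2+CY_q .
\]
The exponent $2p/(p-2)$ is Sobolev subcritical, because $p>m$. By Step 1 and interpolation, there is $\gamma=\gamma(m)$ such that for all $\delta\in\,]0,1]$
\[
\int V^2f^2\le\|V\|_{L^p}^2\|f\|^2_{L^{2p/(p-2)}}\le\delta\|\nabla f\|_{L^2}^2+C\delta^{-\gamma}\|f\|_{L^1}^2 .
\]
Here $\|f\|_{L^1}\le CY_{q/2}$. Taking for $\delta$ a small multiple of $1/q$, we arrive at
\[
Y_q'\le C_1qY_q+C_1q^{\gamma+1}Y_{q/2}^2 .
\]
Choose $A$ with $Y_q(0)\le A^q$ for all $q\ge p$ and all $l$. Let $N_q=\max\{A^q,\sup_{t<T'}e^{-C_1qt}Y_q(t)\}$. Then $N_q\le Cq^{\gamma+1}N_{q/2}^2$. The product of the numbers $(Cq^{\gamma+1})^{1/q}$ over $q=2p,4p,\dots$ converges. Hence $N_q^{1/q}\le CN_p^{1/p}\le C$ along this sequence, and $V$ is bounded.
\end{proof}

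\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that there is no such $x_0$. By compactness of $\overline\Omega$, after moving the initial time close to $T_*$, we find a finite partition of unity $(\eta_i)$ and small balls $B_i$ with
\begin{equation}\label{range0}
u(t,x)\in B_i\qquad\text{for } 0\le t<T_*,\quad x\in\overline\Omega\cap\supp\eta_i .
\end{equation}
Let $u^l$ be the approximate solutions starting at the new initial time. Let $t_l$ be the largest $T'\le\min(T_*,T_l)$ for which \eqref{range} holds; it is positive for large $l$. By Proposition \ref{bound}, $|\nabla u^l|\le L$ up to time $t_l$. Hence $t_l<T_l$ by Proposition \ref{exapp}.

Assume that $t_l<T_*$ along a subsequence. Passing to a further one, there are $i$ and $x_l\in\overline\Omega_l\cap\supp\eta_i$ with $u^l(t_l,x_l)\in\partial B_i'$. By Lemma \ref{energy}, there are $c,\tau>0$ such that $\dist_g(u^l(t,x_l),B_i)\ge c$ whenever $\max(0,t_l-\tau)\le t\le t_l$. The initial data converge, so $t_l>\tau$ for large $l$. Thus some fixed $T\in\,]0,T_*[$ belongs to infinitely many of the intervals $[t_l-\tau,t_l]$. By Lemma \ref{limit} and uniqueness, $u^l(T,x_l)-u(T,x_l)\to0$ along a subsequence. This contradicts \eqref{range0}.

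Therefore $t_l=T_*$ for large $l$, and Lemma \ref{limit} applies with $T=T_*$. So $u(T_*,\cdot)$ exists and is Lipschitz, and Theorem \ref{local} continues $u$ beyond $T_*$, a contradiction.
\end{proof}

\section{Global existence and finite extinction time}\label{sec-global}
We now prove Theorem \ref{global}, working directly with the regular solution. Since $\partial_ju=|\nabla u|Z_j$, for every $C^1$ tangent field $X$ defined near the range of $u$ and a.e.\ $t$ we have
\begin{equation}\label{test}
\int_\Omega X(u)\cdot u_t=-\int_\Omega|\nabla u|\sum_jZ_j\cdot\nabla_{Z_j}X .
\end{equation}

\emph{Step 1.} The ball $B$ is invariant (cf.\ \cite[Lemma 4]{GLM}). Indeed, $F=(\rho-R)_+^3$ is $C^2$ and convex near $B$. By \eqref{test} with $X=\nabla F$, the integral $\int F(u)$ does not increase while $u$ stays near $B$. By continuity, $u$ never leaves $B$. Theorem \ref{criterion} then gives $T_*=\infty$.

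\emph{Step 2.} We use the following fact \cite[Section 2.4]{Jo}. Consider a ball of radius less than $\pi/(2\sqrt K)$ and than the injectivity radius at its center, on which the curvature is at most $K$. Then any two of its points are joined by a unique geodesic in the ball, and this geodesic is shortest in the ball and has no conjugate points.

We apply this to a ball slightly larger than $B$. Let $d(q,\cdot)<\pi/\sqrt K$ be the length of the geodesic from $q\in B$. Following J\"ager and Kaul \cite{JK}, we put
\[
h=\cos(\sqrt K\rho),\qquad \varphi=1-\cos\big(\sqrt Kd(q,\cdot)\big),\qquad X_q=h\nabla\varphi-\varphi\nabla h .
\]
By Hessian comparison, $\nabla^2\varphi\ge K(1-\varphi)g$ and $\nabla^2h\le-Khg$. Hence $Y\cdot\nabla_YX_q\ge Kh|Y|^2\ge c|Y|^2$ on $B$. Also $|X_q(q')|\le C|q'-q|$, since this field is smooth in $(q,q')$ and vanishes on the diagonal.

Let $\mathcal E(t)=\int_\Omega|\nabla u|$. Let $\bar u$ be the mean of $u(t,\cdot)$ in $\R^N$, and let $q$ be a point of $B$ nearest to $\bar u$. Then $|u-q|\le2|u-\bar u|$. By \eqref{test}, the boundedness of $u$ and the Sobolev--Poincar\'e inequality,
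\[
\mathcal E\le C\|u_t\|_{L^2}\|u-\bar u\|_{L^2}\le C\|u_t\|_{L^2}\,\mathcal E^{\frac m{2(m-1)}} .
\]
On the other hand, $-\div Z$ is a subgradient at $u$ of the total variation on $L^2(\Omega,\R^N)$. By the chain rule \cite[Lemme 3.3]{Br}, $\mathcal E$ is locally absolutely continuous and $\mathcal E'=-\int u_t\cdot\div Z=-\|u_t\|_{L^2}^2$. Therefore $(\mathcal E^{1/(m-1)})'\le-c$ as long as $\mathcal E>0$. So $\mathcal E$ vanishes after a finite time, and then $u_t$ vanishes too. \qed

\section{Non-positive sectional curvature of the target}\label{sec-npc}
We prove Theorem \ref{npc}. Inequality \eqref{ode} holds with $K=0$, so $S(t)\le S(0)+C(\Omega)t$. Proposition \ref{exapp} and Lemma \ref{limit} give global existence and the gradient bound.

If $u$ becomes constant, then it is itself a null-homotopy of $u_0$. Conversely, a null-homotopic $u_0$ lifts to a Lipschitz map into the universal cover of $\N$. By the Cartan--Hadamard theorem, every closed ball of the cover is small, since $K>0$ may be taken arbitrarily close to $0$. By Theorem \ref{global}, the solution with the lifted datum becomes constant in finite time. Its projection is a regular solution, because $\pi_u\div Z$ is the covariant divergence and is preserved by local isometries. By uniqueness, this projection is $u$. \qed

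\section{Loss of regularity}\label{sec-sharp}
\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Let $\chi(s)=s^2(1-\log s)$. Choose $\Omega$ symmetric under $x^1\mapsto-x^1$, smooth except at $(0,\pm1)$, and given by $|x^2|<1+\chi(|x^1|)$ in the strip $|x^1|<1$. Suppose that a regular solution exists. By uniqueness it is odd in $x^1$. Hence there are $T,L>0$ such that, for $t\le T$, we have $u\le Lx^1$ in $\Omega_+=\Omega\cap\{x^1>0\}$, and $u\ge\frac14$ where $x^1\ge\frac12$.

For small $\lambda>0$ let $f=(\lambda-u)_+$. The cross-section $x^1=0$ has length $2$ and $|Z|\le1$, so
\[
\frac12\frac d{dt}\int_{\Omega_+}f^2\le2\lambda-\int_{\Omega_+}|\nabla f| .
\]
On each horizontal line with $|x^2|<1$, the variation of $f$ in $\Omega_+$ is at least $\lambda$. On each line with $1<|x^2|<1+\chi(\lambda/2L)$ it is at least $\lambda/2$, because $f\ge\lambda/2$ at $x^1=\lambda/2L$. The right-hand side is thus at most $-\lambda\chi(\lambda/2L)$. Initially $\int_{\Omega_+} f^2\le C\lambda^3$. Hence $T\chi(\lambda/2L)\le C\lambda^2$, which is false for small $\lambda$.
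\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
We use a shrinking subsolution, in the spirit of \cite{CDY,DGM,GM}. Let $r=|x|$ and $\hat x=x/r$, and write
\[
U[h]=(\hat x\sin h,\cos h),\qquad e[h]=(\hat x\cos h,-\sin h).
\]
Suppose that $h_0(y)\in\,]0,\pi[$ and $z(y)\in[0,1[$ are related for $y>0$ by
\begin{equation}\label{hz}
yh_0'=\sqrt{m-1}\,\frac{z}{\sqrt{1-z^2}}\,\sin h_0 .
\end{equation}
Put $y=r/(c(T-t))$, $\underline h=h_0(y)$, $\underline u=U[\underline h]$ and $\underline Z=\nabla\underline u/|\nabla\underline u|$. The radial component of $\underline Z$ is $z\,e[\underline h]$, and a computation gives
\[
r\big(\pi_{\underline u}\div\underline Z-\underline u_t\big)=(G-cy^2h_0')\,e[\underline h],\qquad
G=y^{2-m}(y^{m-1}z)'-\sqrt{(m-1)(1-z^2)}\,\cos h_0 .
\]
We define continuous functions $z$ and $h_0$ satisfying \eqref{hz} in four pieces.
\begin{itemize}
\item On $[0,1]$ let $z=m^{-1/2}$ and $h_0=2\arctan y$. Here $G=\frac{m-1}{\sqrt m}y^2h_0'$.
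\item On $[1,2]$ let $z=m^{-1/2}y^{-(m-1)/2}$. Here $h_0\in[\frac\pi2,\pi[$ and $G\ge\frac{m-1}2z$. Set $\eta=-\cos h_0(2)>0$.
\item Next let $y^{2-m}(y^{m-1}z)'=-\eta/2$, until $z$ vanishes at some $y_1<\infty$. Here $(m-1)(1-z^2)\ge\frac12$, so $G\ge\eta/\sqrt2-\eta/2$.
\item For $y\ge y_1$ let $z=0$. Here $h_0'=0$ and $G>0$.
\end{itemize}
Thus $G\ge cy^2h_0'$ everywhere if $c>0$ is small. With $T=1/(cy_1)$, we have $\underline Z\nu=0$ at $r=1$. By \eqref{hz}, $h_0<\pi$, and $yh_0'\le\sqrt m\,z\le y^{-(m-1)/2}$ for $y\ge1$. Hence $\max h_0<\frac\pi2+\frac2{m-1}$.

Let $u_0=\underline u(0,\cdot)$ and suppose that $T_*>T$. By uniqueness $u$ is $O(m)$-equivariant, so $u=U[h]$ with $h(t,r)$ continuous and $h(t,0)=0$. Let $\Phi=\underline u-u$ where $\underline h>h$, and $\Phi=0$ elsewhere. As long as $\underline h-h<\pi$, we have $\Phi\cdot e[\underline h]\ge0$, and therefore
\[
\frac12\frac d{dt}\int|\Phi|^2\le\int\Phi\cdot\big(\div(\underline Z-Z)+|\nabla\underline u|\,\underline u-|\nabla u|\,u\big)\le\frac12\int\big(|\nabla\underline u|+|\nabla u|\big)|\Phi|^2 .
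\]
Here we used $(\underline Z-Z):\nabla(\underline u-u)\ge0$ and $\Phi\cdot\underline u=-\Phi\cdot u=\frac12|\Phi|^2$. Gronwall's lemma and continuity give $h\ge\underline h$ for all $t<T$. In particular $h(t,c(T-t))\ge\frac\pi2$, which contradicts the continuity of $h$ at $(T,0)$.
\end{proof}

\section*{Appendix: Technical lemmata}
\begin{alemma}\label{domains}
Let $\Omega$ be semiconvex. There are smooth open sets $\Omega_l\Subset\Omega$, eventually containing any compact subset of $\Omega$, and $M$, $\psi$ such that \eqref{bdry} holds. Moreover, there are finitely many balls $B(y_j,r_j)$ covering $\overline\Omega$, and $\delta>0$, such that each $\Omega_l\cap B(y_j,r_j)$ is star-shaped with respect to $B(y_j,\delta)$.
\end{alemma}
\begin{proof}
Using a partition of unity, glue the local defining functions $f(x')-x^m$ with the constants $-1$ inside and $1$ outside $\Omega$. After multiplication by a positive constant, we get a Lipschitz function $\varrho$ on $\R^m$ with $\nabla^2\varrho\ge-2I$, $\Omega=\{\varrho<0\}$, and $-\varrho\ge c\dist(\cdot,\partial\Omega)$ in $\Omega$.

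By the interior cone property, every point of $\overline\Omega$ lies in a ball $B(y,r)$ with $\varrho(y)<-5r^2$. Take a finite subcover, and $\delta<\min r_j$ such that $\varrho<-5r_j^2$ on $B(y_j,\delta)$. Mollifying and adding a constant, we obtain smooth functions $\varrho_l$ with $\varrho<\varrho_l\le\varrho+1/l$, $|\nabla\varrho_l|\le C$ and $\nabla^2\varrho_l\ge-2I$. Let $\Omega_l=\{\varrho_l<0\}$. If $x\in B(y_j,r_j)$, $\varrho_l(x)=0$ and $y\in B(y_j,\delta)$, then
\[
\nabla\varrho_l(x)\cdot(x-y)\ge-\varrho_l(y)-|x-y|^2\ge r_j^2-1/l\ge c,
\]
after discarding finitely many $l$. Hence $\partial\Omega_l$ is smooth, $|\nabla\varrho_l|\ge c$ there, and the first part of \eqref{bdry} follows. The same inequality shows that a ray from $y$ cannot re-enter $\Omega_l$ within $B(y_j,r_j)$, which proves star-shapedness. It also gives $\nu\cdot(x-y_j)\ge c$. So $\psi=\lambda\sum_j(r_j^2-|x-y_j|^2)_+^3$ satisfies the second part of \eqref{bdry} when $\lambda$ is large.
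\end{proof}

\begin{alemma}\label{profile}
Let $s_0=\tan^2(\sqrt KR)$, with $K,R$ as in Definition \ref{small}. There is a smooth positive function $\zeta$ on an interval $[0,s_1]$, $s_1>s_0$, with $\zeta(0)=1$, such that the functions
\[
\alpha=\zeta-2(1+s)\zeta',\qquad \beta=\zeta(1-\zeta)/s
\]
satisfy
\begin{equation}\label{goal}
4(\alpha\xi+\beta)>\Lambda(\xi)\qquad\text{for all }\xi\in[0,1],
\end{equation}
and in case (b) also $4\beta>1$.
\end{alemma}
\begin{proof}
The inequalities are strict, so it is enough to verify them on $[0,s_0]$. For $\zeta=1-\kappa s$ we have $\alpha=1+2\kappa+\kappa s$ and $\beta=\kappa(1-\kappa s)$. In case (a) take $\kappa=\frac{m+2}2$. Then $4\beta>m+2$ for $s<\frac1{m+2}$, and $4\alpha\ge4m+12>m+16$.

Let $m=2$. Then \eqref{goal} means that
\[
P(\xi)=12\beta+(12\alpha+4\beta-60)\xi+(4\alpha+99)\xi^2-73\xi^3>0 .
\]
We first check this for the five pairs $(\alpha,\beta)$ in the table. Its first two columns will be used in case (c).
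\[
\begin{array}{cc|cc|l}
s&\zeta&\alpha&\beta&\text{lower bound for $P$ on }[0,\frac15]\\ \hline
0&1&1.8&0.4&4.8-36.8\,\xi+91.6\,\xi^2\\
1&0.6&2.2&0.24&2.88-32.64\,\xi+93.2\,\xi^2\\
1.5&0.35&2.85&0.15&1.8-25.2\,\xi+95.8\,\xi^2\\
1.8&0.17&3.5&0.075&0.9-17.7\,\xi+98.4\,\xi^2\\
2&0.01&4.8&0.004&0.048-2.384\,\xi+103.6\,\xi^2
\end{array}
\]
The last column comes from $\xi^3\le\xi^2/5$, and all five quadratics have negative discriminant. On $[\frac15,1]$ we use $(\xi-\frac15)^2(1-\xi)\ge0$, that is, $\xi^3\le1.4\,\xi^2-0.44\,\xi+0.04$. For the first two pairs this gives, respectively,
\[
P\ge1.88-4.68\,\xi+4\xi^2>0,\qquad P\ge-0.04-0.52\,\xi+5.6\,\xi^2>0 .
\]
For the other three pairs and $\xi\ge\frac15$, the value $\alpha\xi+\beta$ is larger than for the second pair.

In case (b) take $\kappa=\frac12$. Then $(\alpha,\beta)=(2+\frac s2,\frac12-\frac s4)$ is affine in $s$. It dominates the first pair at $s=0$ and the second at $s=1$, which gives \eqref{goal}. Also $4\beta>1$ for $s<1$.

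In case (c) let $\zeta$ first be the piecewise affine function with the nodes in the table. Its slopes are $-0.4$, $-0.5$, $-0.6$, $-0.8$. At each node, $\beta$ and the one-sided values of $\alpha$ are at least the tabulated ones. On each piece $\zeta=\zeta_0-\kappa s$ with $\zeta_0\ge1$. So $\alpha$ is affine there, and $\beta$ is concave, being the sum of $\zeta_0(1-\zeta_0)/s$ and an affine function. Hence \eqref{goal} holds on each closed piece. Finally we round off the three corners, keeping $\zeta'$ between its one-sided values. This preserves \eqref{goal}, which is strict and affine in $\zeta'$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AT} P.~Acquistapace, B.~Terreni, On quasilinear parabolic systems, \emph{Math. Ann.} 282 (1988).
\bibitem{Al} N.~D.~Alikakos, $L^p$ bounds of solutions of reaction-diffusion equations, \emph{Comm. Partial Differential Equations} 4 (1979).
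\bibitem{BDLS} V.~B\"ogelein, F.~Duzaar, N.~Liao, C.~Scheven, Gradient H\"older regularity for degenerate parabolic systems, \emph{Nonlinear Anal.} 225 (2022), 113119.
\bibitem{Br} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CMP} E.~Cabezas-Rivas, S.~Moll, V.~Pallard\'o-Juli\`a, Lipschitz regularity for manifold-constrained ROF elliptic systems, preprint.
\bibitem{CDY} K.-C.~Chang, W.-Y.~Ding, R.~Ye, Finite-time blow-up of the heat flow of harmonic maps from surfaces, \emph{J. Differential Geom.} 36 (1992).
\bibitem{DGM} R.~Dal Passo, L.~Giacomelli, S.~Moll, Rotationally symmetric $1$-harmonic maps from $D^2$ to $S^2$, \emph{Calc. Var. Partial Differential Equations} 32 (2008).
\bibitem{GLM} L.~Giacomelli, M.~{\L}asica, S.~Moll, Regular $1$-harmonic flow, \emph{Calc. Var. Partial Differential Equations} 58 (2019). Numbering as in arXiv:1711.07460.
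\bibitem{GLM2} L.~Giacomelli, M.~{\L}asica, S.~Moll, Total variation flow of curves in Riemannian manifolds, arXiv:2511.08459.
\bibitem{GMM} L.~Giacomelli, J.~M.~Maz\'on, S.~Moll, The $1$-harmonic flow with values in a hyperoctant of the $N$-sphere, \emph{Anal. PDE} 7 (2014).
\bibitem{GM} L.~Giacomelli, S.~Moll, Rotationally symmetric $1$-harmonic flows from $D^2$ to $S^2$: local well-posedness and finite time blowup, \emph{SIAM J. Math. Anal.} 42 (2010).
\bibitem{GKY} Y.~Giga, Y.~Kashima, N.~Yamazaki, Local solvability of a constrained gradient system of total variation, \emph{Abstr. Appl. Anal.} (2004).
\bibitem{HKW} S.~Hildebrandt, H.~Kaul, K.-O.~Widman, An existence theorem for harmonic mappings of Riemannian manifolds, \emph{Acta Math.} 138 (1977).
\bibitem{JK} W.~J\"ager, H.~Kaul, Uniqueness and stability of harmonic maps and their Jacobi fields, \emph{Manuscripta Math.} 28 (1979).
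\bibitem{Jo} J.~Jost, \emph{Harmonic mappings between Riemannian manifolds}, Proc. Centre Math. Anal. Austral. Nat. Univ. 4, 1984.
\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.
\bibitem{LW} F.~Lin, C.~Wang, \emph{The analysis of harmonic maps and their heat flows}, World Scientific, 2008.
\bibitem{OSS} J.~Ok, G.~Scilla, B.~Stroffolini, Regularity theory for parabolic systems with Uhlenbeck structure, \emph{J. Math. Pures Appl.} (2024); arXiv:2302.05649.
\bibitem{Po} A.~Porretta, On the regularity of the total variation minimizers, arXiv:1909.01695.
\end{thebibliography}
\end{document}
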